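\documentclass{amsart}
\usepackage{amsmath,amssymb,url}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}

\title{The lowest tensor and torsion explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williamson proved that the integers built from divided differences and
multiplication by $x_1$ and $x_n$ are, up to an explicit sign,
$1\times1$ intersection forms for symmetric groups. This theorem is the
source of his counter-examples to the expected bounds in Lusztig's
conjecture. We give a short proof of the full statement over $\Z$. We
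apply the composite of a light leaf and its flip to the tensor
$1\otimes\dots\otimes1$, and the integer appears one operator at a
time. The proof needs neither the nil Hecke ring, nor the formula of He
and Williamson, nor any geometry.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's conjecture \cite{Lu} expresses the simple characters of a
reductive group in characteristic $p$ through Kazhdan--Lusztig
polynomials. It holds once $p$ is large enough for the given root
system, and for a long time the Coxeter number was expected to be the
right bound. Soergel \cite{So} showed that the conjecture forces
Bott--Samelson modules to decompose in characteristic $p$ as they do in
characteristic zero. Such decompositions are governed by the ranks of
certain integer matrices, called intersection forms.

In \cite{W1} Williamson constructed a family of intersection forms of
size $1\times1$ whose entries come from Schubert calculus. With
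Kontorovich and McNamara he showed that their prime factors can be
exponentially large in the rank. This rules out any polynomial bound in
Lusztig's conjecture for $\SL_n$, and it also disproves the James
conjecture. Recently Goertzen, Lacabanne, Tubbenhauer and Vaz
\cite{GLTV} obtained exponential growth from a different family of
examples, using $\mathfrak{sl}_3$ foams.

Williamson gave two arguments. The original one rests on a theorem of
He and Williamson \cite[Theorem 5.1]{HW}, proved by diagrammatic
calculation, which converts certain entries of intersection forms into
products in the nil Hecke ring. A further calculation in that ring then
evaluates the product. The second argument \cite{W2} computes the Euler
class of the normal bundle to a fibre of a Bott--Samelson resolution.
It covers the case where only one of the variables $x_1,x_n$ is used.
There is also an account in Riche's lecture notes, where intersection
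forms and the construction occupy about thirteen pages
\cite[Chapter 5, \S\S1--2]{Ri}; we have not compared it with ours step
by step.

In this note the theorem of He and Williamson and the calculation in
the nil Hecke ring are both replaced by four rules
(Lemma \ref{lem:rules}), each of which follows at once from the
definitions.

\subsection{Main result}\label{sec:main}

Let $S_n$ permute the variables of $\Z[x_1,\dots,x_n]$. Put
$s_i=(i,i+1)$ and
\[
\dd_i f=\frac{f-s_if}{x_i-x_{i+1}},
\]
and let $\dd_w$ be the composite of the $\dd_i$ along a reduced
expression for $w$. Choose $w_1,\dots,w_m\in S_n$ and integers
$a_i,b_i\ge0$, and set $a=\sum a_i$ and $b=\sum b_i$. Assume that
$\sum\ell(w_i)=a+b$. Then
\[
\kappa=\bigl(\dd_{w_m}x_1^{a_m}x_n^{b_m}\cdots
\dd_{w_1}x_1^{a_1}x_n^{b_1}\bigr)(1)
\]
is an integer. (Polynomials act by multiplication.) For a set $I$ of
simple reflections, or of their indices, $W_I$ denotes the subgroup
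they generate and $w_I$ its longest element.

\begin{thm}[Williamson {\cite[Theorem 1.1]{W1}}]\label{thm:main}
Let $n\ge1$, $N=a+n+b$ and $I=\{1,\dots,N-1\}\setminus\{a,a+n\}$. If
$\kappa\ne0$, then some reduced expression $\un w$ in $S_N$ has the
$1\times1$ matrix $((-1)^a\kappa)$ as its degree zero intersection form
at $w_I$.
\end{thm}

\subsection{The lowest tensor}

The number we want is the coefficient of the identity, modulo lower
terms, in an endomorphism $L\ov L$. The morphism $L$ is built by
reading $\un w$ one letter at a time. The difficulty is that lower
terms cannot be dropped along the way, because a later letter can turn
a lower term into a multiple of the identity. In particular one cannot
simply cancel the braid moves in $L$ against those in $\ov L$.

We therefore follow a single vector, the image under $L\ov L$ of the
lowest tensor $\one=1\otimes\dots\otimes1$. Braid moves fix $\one\cdot
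g$ for every polynomial $g$, so they play no role. Each letter of
$\un w$ leaves $g$ alone, multiplies it by $-x_1$ or $x_n$, or applies
some $\dd_i$ to it. At the end $g=(-1)^a\kappa$.

\subsection{Note to the reader}

We quote two foundational facts about the category in which the
integral intersection forms are defined. One is its functor to
bimodules (\S\ref{sec:SB}), and the other is the light leaves basis
(Theorem \ref{thm:LL}). Both also underlie \cite{W1}. We use no result
proved in \cite{HW,W1,W2}, and we never apply a diagrammatic relation.
For the consequences of Theorem \ref{thm:main} in representation theory
see \cite[\S\S6--8]{W1}.

\subsection{Structure of the paper}

\begin{description}
\item[\S\ref{sec:SB}--\ref{sec:IF}] Definitions, and two lemmas on the
lowest tensor.
\item[\S\ref{sec:proof}] The proof of Theorem \ref{thm:main}.
\item[\S\ref{sec:ex}] An example worked by hand.
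\end{description}

\subsection{Acknowledgements}

The expression $\un w$ is Williamson's, read backwards. The normal form
\eqref{eq:normal} and Lemmas \ref{lem:red} and \ref{lem:sub} are also
his \cite[\S5]{W1}; we include complete proofs adapted from his. The
same is true of the observation that variables other than
$x_1,\dots,x_n$ do not contribute. The idea of attaching roots and
divided differences to the letters of an expression comes from
\cite{HW}. Light leaves are due to Libedinsky \cite{Li}, and the lowest
tensor is a standard tool for normalising morphisms \cite{EK,EW,LW}.
Our contribution is to carry out the whole evaluation on this tensor.

\section{Soergel bimodules}\label{sec:SB}

Let $W$ be the symmetric group of a finite interval of integers. Let
$R$ be the polynomial ring over $\Z$ in the corresponding variables
$x_i$, each of degree $2$. For $s=s_i$ write $\alpha_s=x_i-x_{i+1}$ and
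$\dd_s=\dd_i$, and let $R^s$ be the ring of $s$-invariants. An
\emph{expression} is a word $\un y=t_1\dots t_l$ in the simple
reflections. Its Bott--Samelson bimodule is
\[
B_{\un y}=R\otimes_{R^{t_1}}R\otimes_{R^{t_2}}\dots\otimes_{R^{t_l}}R,
\]
graded so that $\one=1\otimes\dots\otimes1$ has degree $-l$. The part
of degree $-l$ is $\Z\one$. Concatenation of expressions corresponds to
$\otimes_R$.

Let $\DC$ be the diagrammatic Hecke category of $W$ over $\Z$
\cite{EK,EW}. It is a monoidal category with graded morphism spaces,
whose objects are the expressions. It has a degree preserving
involution $\phi\mapsto\ov\phi$, the \emph{flip}, which fixes objects,
reverses composition and respects $\otimes$. Its morphisms are
generated by polynomials, by
\[
\epsilon_s:s\to\emptyset,\qquad \mu_s:ss\to s,\qquad
\beta_{s,t}:\begin{cases}st\to ts&\text{if $s\neq t$ commute,}\\
sts\to tst&\text{if $s,t$ do not commute,}\end{cases}
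\]
and by the flips of these. One has $\ov{\beta_{s,t}}=\beta_{t,s}$.

There is a monoidal functor $\un y\mapsto B_{\un y}$ from $\DC$ to
graded $R$-bimodules (\cite{EK}, \cite[\S5.3]{EW}), through which we
let morphisms act on tensors.\footnote{The formulas in \cite{EK} have
integer coefficients and the $B_{\un y}$ are torsion free. Hence the
functor over $\mathbb Q$ restricts to one over $\Z$.} For $s=s_i$ it is
given by
\begin{align*}
\epsilon_s(f\otimes g)&=fg,&
\ov{\epsilon_s}(1)&=x_i\otimes1-1\otimes x_{i+1},\\
\mu_s(f\otimes g\otimes h)&=f\otimes\dd_s(g)h,&
\ov{\mu_s}(f\otimes g)&=f\otimes1\otimes g.
\end{align*}
The map $\beta_{s,t}$ has degree zero and sends $\one$ to $\one$. If
$s$ and $t$ commute this determines it, since $\one$ then generates the
bimodule $B_{st}$. If $\{s,t\}=\{s_i,s_{i+1}\}$, it is obtained from
the corresponding map for the three variables $x_i,x_{i+1},x_{i+2}$ by
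tensoring over $\Z$ with the polynomial ring in the other variables.

A \emph{braid move} is any composite of morphisms
$\id\otimes\beta_{s,t}\otimes\id$. Braid moves and their flips act by
bimodule maps which send $\one$ to $\one$.

\section{Intersection forms}\label{sec:IF}

A \emph{subexpression} of $\un w$ is a choice of using or omitting each
letter. Its \emph{product} is the product in $W$ of the used letters.
Let $s$ be a letter, and let $z$ be the product of the used letters to
its left. We label $s$ by $U$ if $zs>z$ and by $D$ otherwise, followed
by $1$ if it is used and $0$ if it is omitted. The \emph{defect} is the
number of labels $U0$ minus the number of labels $D0$.

A \emph{light leaf} for the subexpression is built from left to right,
starting with the identity of $\emptyset$. Suppose that
$L:\un y\to\un z$ has been built for a prefix $\un y$, with $\un z$
reduced. According to the label of the next letter $s$, replace $L$ by
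\begin{align*}
U1&:\ L\otimes\id_s,&
D0&:\ (\id\otimes\mu_s)\circ(L\otimes\id_s),\\
U0&:\ L\otimes\epsilon_s,&
D1&:\ (\id\otimes\epsilon_s\mu_s)\circ(L\otimes\id_s).
\end{align*}
At any stage one may also replace $L$ by $\beta L$ for a braid move
$\beta$. Before a step $D0$ or $D1$ one does this to make $\un z$ end
in $s$. The degree of the resulting morphism is the defect.

Fix $x\in W$ and a reduced expression $\un x$ for it. Let
$\Hom^\bullet_{\ge x}$ denote morphisms in $\DC$ modulo \emph{lower
terms}, that is, modulo sums of morphisms which factor through reduced
expressions for elements $y\not\ge x$.

\begin{thm}[{\cite[\S6]{EW}, after \cite{Li}}]\label{thm:LL}
For each subexpression of $\un w$ with product $x$ choose a light leaf
$\un w\to\un x$. These form an $R$-basis of
$\Hom^\bullet_{\ge x}(\un w,\un x)$.
\end{thm}

In particular $\End^0_{\ge x}(\un x)=\Z\cdot\id$. The \emph{degree zero
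intersection form} of $\un w$ at $x$ is the composition pairing
\[
\Hom^0_{\ge x}(\un x,\un w)\times\Hom^0_{\ge x}(\un w,\un x)
\longrightarrow\End^0_{\ge x}(\un x)=\Z.
\]
This is the integral form of \cite[\S4]{W1}. Its matrix is taken with
respect to a basis of the second factor and the flipped basis of the
first. For a $1\times1$ form the entry, including its sign, does not
depend on the basis.

The value of the pairing can be read off from the lowest tensor.

\begin{lem}\label{lem:read}
Let $\phi$ be a degree zero endomorphism of $\un x$ which equals
$c\cdot\id$ modulo lower terms. Then $\phi(\one)=c\one$.
\end{lem}

\begin{proof}
By degree, $\phi(\one)=c'\one$ for some $c'\in\Z$. Now ignore gradings,
and let $R_z$ be the bimodule $R$ with right action twisted by $z\in
W$. The maps $\ov{\epsilon_s}$ and $f\otimes g\mapsto f\,s(g)$ form an
exact sequence $0\to R\to B_s\to R_s\to0$, whose terms are free on
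either side. Tensoring these sequences gives a map $\pi:B_{\un x}\to
R_x$ with $\pi(\one)=1$. It also shows that, if $\un y$ is a reduced
expression for $y$, then $B_{\un y}$ is filtered by bimodules $R_z$
with $z\le y$. Since $\Hom(R_z,R_x)=0$ for $z\ne x$, composing with
$\pi$ kills all lower terms. Hence $c'=\pi\phi(\one)=c$.
\end{proof}

For a morphism $L:\un y\to\un z$ put
\[
\theta(L)=L\ov L(\one)\in B_{\un z}.
\]

\begin{lem}\label{lem:rules}
During the construction of a light leaf, $\theta=\theta(L)$ changes as
follows.
\begin{enumerate}
\item A braid move $\beta$ replaces $\theta$ by $\beta(\theta)$.
\item A letter $s$ labelled $U1$ replaces $\theta$ by
$\theta\otimes1\in B_{\un z}\otimes_{R^s}R$.
\item A letter $s$ labelled $U0$ replaces $\theta$ by
$\theta\cdot\alpha_s$.
\item A letter $s$ labelled $D0$ applies $\dd_s$ to the last tensor
factor of $\theta$.
\end{enumerate}
\end{lem}

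\begin{proof}
In the four cases $L\ov L$ is replaced by
\[
\beta\,L\ov L\,\ov\beta,\qquad L\ov L\otimes\id_s,\qquad
L\ov L\otimes\epsilon_s\ov{\epsilon_s},\qquad
(\id\otimes\mu_s)(L\ov L\otimes\id_s)(\id\otimes\ov{\mu_s}).
\]
Apply these to $\one$, and use that $\ov\beta(\one)=\one$,
$\epsilon_s\ov{\epsilon_s}(1)=\alpha_s$, $\ov{\mu_s}(\one)=\one$ and
$\mu_s(f\otimes g\otimes1)=f\otimes\dd_s(g)$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Put $r=a+b$. We first rewrite $\kappa$ in the form
\begin{equation}\label{eq:normal}
\kappa=T_r\cdots T_1(1),
\end{equation}
where $a$ of the operators $T_k$ are of the first kind below and $b$
are of the second:
\[
\dd_j\cdots\dd_2\dd_1\,x_1\quad(0\le j\le n-1),\qquad
\dd_j\cdots\dd_{n-2}\dd_{n-1}\,x_n\quad(1\le j\le n).
\]
(For $j=0$, resp.\ $j=n$, there are no divided differences.)

A product $\dd_u\dd_{u'}$ is either $\dd_{uu'}$ or zero, and zero
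cannot occur in what follows because $\kappa\ne0$. So we can write
$\kappa=\dd_{u_r}y_r\cdots\dd_{u_1}y_1\dd_{u_0}(1)$ with
$y_k\in\{x_1,x_n\}$ and $u_k\in S_n$. For $k=r,\dots,1$ in turn, factor
$u_k=uu'$, where $u'$ lies in the stabiliser of $y_k$ and $u$ is a
minimal coset representative. Then
$\dd_{u_k}y_k=(\dd_uy_k)\dd_{u'}$. The operator $T_k=\dd_uy_k$ is of
one of the two kinds, and we absorb $\dd_{u'}$ into $\dd_{u_{k-1}}$. At
the end $\dd_{u_0}(1)\ne0$ forces $u_0=\id$. This proves
\eqref{eq:normal}. By degree, the $T_k$ contain $r$ divided differences
in total.

We shift the indices in $S_N$ down by $a$, so that $W$ permutes
$\{1-a,\dots,n+b\}$. We call $s_1,\dots,s_{n-1}$ the \emph{middle}
letters, $s_0$ and $s_n$ the \emph{walls}, and all other letters
\emph{outer}. Thus $I$ consists of the middle and outer letters, and
$W_I=S_a\times S_n\times S_b$. Outer letters commute with $S_n$.

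If $T_k$ is the $i$th operator of its kind among $T_1,\dots,T_r$, and
$j$ is its index above, we define the \emph{run}
\[
\un c_k=\begin{cases}
(s_{1-i}\cdots s_{-2}s_{-1})\ s_0\ (s_1s_2\cdots s_j)
&\text{for the first kind,}\\
(s_{n+i-1}\cdots s_{n+2}s_{n+1})\ s_n\ (s_{n-1}s_{n-2}\cdots s_j)
&\text{for the second kind.}
\end{cases}
\]
It consists of $i-1$ outer letters, then one wall, then one middle
letter for each divided difference in $T_k$. Let $\un w_M$ be a reduced
expression for the longest element $w_M$ of $S_n$, and set
\[
\un w=\un w_M\,\un c_1\cdots\un c_r.
\]
It helps to think of $s_i$ as swapping the entries in positions $i$ and
$i+1$ of a permutation in one-line notation.

\begin{lem}\label{lem:red}
The expression $\un w$ is reduced.
\end{lem}

\begin{proof}
When a run $s_ps_{p+1}\cdots s_j$ of the first kind begins, no position
$\le p$ has been touched. The run carries the entry $p$ to the right
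past larger entries, so each of its letters creates an inversion. Runs
of the second kind are symmetric.
\end{proof}

The outer letters of $\un w$ form a shuffle of
\[
(s_{-1})(s_{-2}s_{-1})\cdots(s_{1-a}\cdots s_{-1})\quad\text{and}\quad
(s_{n+1})(s_{n+2}s_{n+1})\cdots(s_{n+b-1}\cdots s_{n+1}),
\]
which are reduced expressions for the longest elements of $S_a$ and
$S_b$. Let $\un e$ be the subexpression which uses $\un w_M$ and the
outer letters, and nothing else. Its product is $w_I$. Its used letters
are labelled $U1$, the $r$ walls are labelled $U0$, and the $r$ middle
letters in the runs are labelled $D0$. So $\un e$ has defect zero.

\begin{lem}\label{lem:sub}
Every other subexpression of $\un w$ with product $w_I$ has positive
defect.
\end{lem}

\begin{proof}
Let $o_k$ be the product of the outer letters of $\un c_1\cdots\un
c_k$. We claim that a subexpression of $\un w_M\un c_1\cdots\un c_k$
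with product in $S_no_k$ uses every outer letter and no wall. This is
clear for $k=0$. For $k>0$ suppose, by symmetry, that
$\un c_k=s_p\cdots s_j$ is of the first kind. The entry $p$ is in
position $p$ when this run begins, and it moves right until the first
omitted letter. Every element of $S_no_k$ has the entry $p$ in position
$0$. Hence $s_p,\dots,s_{-1}$ are used and $s_0$ is omitted. The rest
of the run lies in $S_n$, so the product before the run lies in
$S_no_{k-1}$. The claim follows by induction.

Now take a subexpression of $\un w$ with product $w_I=w_Mo_r$ and
defect $\le0$. By the claim all its partial products lie in $W_I$, so
the $r$ walls are labelled $U0$. Hence at least $r$ middle letters are
labelled $D0$. There are $\ell(w_M)+r$ middle letters, and at least
$\ell(w_M)$ of them must be used. So exactly $r$ are omitted, all with
label $D0$. None of these lies in $\un w_M$, because the first omitted
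letter of a reduced expression is labelled $U0$. The subexpression is
therefore $\un e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be a light leaf for $\un e$. By Theorem \ref{thm:LL} and Lemma
\ref{lem:sub}, the two groups paired by the degree zero intersection
form at $w_I$ are free of rank one, with bases $\ov L$ and $L$. So the
form is a $1\times1$ matrix $(c)$, and $\theta(L)=c\one$ by Lemma
\ref{lem:read}.

Define the \emph{outer degree} of a monomial to be its degree in the
variables other than $x_1,\dots,x_n$. The group $W_I$ preserves this
grading of $R$, so it induces a grading of $B_{\un z}$ for each
expression $\un z$ in $I$. Only such $\un z$ occur as targets in the
construction of $L$. By the description of $\beta_{s,t}$ in
\S\ref{sec:SB}, braid moves between them preserve the outer degree. So
do the operations (2) and (4) of Lemma \ref{lem:rules} for $s\in I$.
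Hence the component $\theta_0$ of $\theta$ of outer degree zero obeys
the same four rules, except that in (3) the roots
$\alpha_{s_0}=x_0-x_1$ and $\alpha_{s_n}=x_n-x_{n+1}$ are replaced by
$-x_1$ and $x_n$.

After reading $\un w_M$ we have $\theta_0=\one$, by (1) and (2). From
then on $\theta_0$ keeps the form $\one\cdot g$ with
$g\in\Z[x_1,\dots,x_n]$:
\begin{itemize}
\item a braid move does not change $g$, as it is a bimodule map fixing
$\one$;
\item an outer letter $s$ does not change $g$, as $g\in R^s$ passes
through $\otimes_{R^s}$;
\item the wall $s_0$, resp.\ $s_n$, multiplies $g$ by $-x_1$, resp.\
$x_n$;
\item a middle letter $s_i$ replaces $g$ by $\dd_ig$.
\end{itemize}
Thus the run $\un c_k$ replaces $g$ by $-T_k(g)$ if it is of the first
kind, and by $T_k(g)$ if it is of the second. Therefore
\[
c=(-1)^a\,T_r\cdots T_1(1)=(-1)^a\kappa.
\]
As $\un w$ is reduced by Lemma \ref{lem:red}, this proves the theorem.
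\end{proof}

\section{An example}\label{sec:ex}

Take $n=4$, $a=b=3$ and
\[
\kappa=(\dd_2\dd_3x_4)(\dd_1x_1)(\dd_2\dd_3x_4)(x_4)(\dd_1x_1)(x_1)(1)=-2.
\]
Here $W\cong S_{10}$ permutes $\{-2,\dots,7\}$. The table lists the six
runs which follow $\un w_M$, and the polynomial $g$ after each of them.
\[
\begin{array}{c|l|l|l}
k&T_k&\un c_k&g\\ \hline
1&x_1&s_0&-x_1\\
2&\dd_1x_1&s_{-1}s_0s_1&x_1+x_2\\
3&x_4&s_4&(x_1+x_2)x_4\\
4&\dd_2\dd_3x_4&s_5s_4s_3s_2&x_1-x_4\\
5&\dd_1x_1&s_{-2}s_{-1}s_0s_1&x_4-x_1-x_2\\
6&\dd_2\dd_3x_4&s_6s_5s_4s_3s_2&2
\end{array}
\]
The degree zero intersection form of $\un w$ at $w_I$ is $(2)$, so its
rank drops in characteristic $2$.

\begin{thebibliography}{GLTV}

\bibitem[EK]{EK} B.~Elias and M.~Khovanov, \emph{Diagrammatics for
Soergel categories}, Int. J. Math. Math. Sci. (2010), Art. ID 978635.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus},
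Represent. Theory \textbf{20} (2016), 295--374. arXiv:1309.0865.

\bibitem[GLTV]{GLTV} T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and
P.~Vaz, \emph{Hexagonal webs, Schubert torsion and Kazhdan--Lusztig
coefficients}, preprint (2026). arXiv:2612.26103.

\bibitem[HW]{HW} X.~He and G.~Williamson, \emph{Soergel calculus and
Schubert calculus}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{13}
(2018), 317--350. arXiv:1502.04914.

\bibitem[Li]{Li} N.~Libedinsky, \emph{Sur la cat\'egorie des bimodules
de Soergel}, J. Algebra \textbf{320} (2008), 2675--2694.

\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson,
\emph{Kazhdan--Lusztig polynomials and subexpressions}, J. Algebra
\textbf{568} (2021), 181--192. arXiv:2004.00045.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Some problems in the representation
theory of finite Chevalley groups}, Proc. Sympos. Pure Math.
\textbf{37}, Amer. Math. Soc., 1980, 313--317.

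\bibitem[Ri]{Ri} S.~Riche, \emph{Lectures on modular representation
theory of reductive algebraic groups}, lecture notes,
\url{https://riche.perso.math.cnrs.fr/curso-riche-total.pdf}.

\bibitem[So]{So} W.~Soergel, \emph{On the relation between intersection
cohomology and representation theory in positive characteristic},
J. Pure Appl. Algebra \textbf{152} (2000), 311--335.

\bibitem[W1]{W1} G.~Williamson, \emph{Schubert calculus and torsion
explosion}, with a joint appendix with A.~Kontorovich and
P.~J.~McNamara, J. Amer. Math. Soc. \textbf{30} (2017), 1023--1046.
arXiv:1309.5055.

\bibitem[W2]{W2} G.~Williamson, \emph{On torsion in the intersection
cohomology of Schubert varieties}, J. Algebra \textbf{475} (2017),
207--228. arXiv:1512.08295.

\end{thebibliography}

\end{document}
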